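\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\HH}{\mathcal{H}}
\DeclareMathOperator{\poly}{poly}
\DeclareMathOperator{\polylog}{polylog}
\DeclareMathOperator{\polyloglog}{polyloglog}

\title{Deterministic Sparse Pattern Matching\\via Multiply-Shift Hashing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
How much algebra does it take to find a pattern of points without flipping coins? In the \emph{Constellation} problem we receive sets $P, Q \subseteq [N]$ of at most $n$ integers and look for all shifts $s$ with $P + s \subseteq Q$. Fischer [SODA~'24] solved this problem in deterministic time $O(n \polylog(N))$. His proof applies the Baur-Strassen theorem to a sparse convolution circuit over a carefully constructed finite field.

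We give a short proof of the same theorem whose only subroutines are sorting and the Fast Fourier Transform. It also covers the extension to $k$ weighted mismatches. The main step is to derandomize the textbook multiply-shift hash function in near-linear time: we choose the multiplier one bit at a time, and each choice requires sorting only logarithmically many lists.
\end{abstract}

\section{Introduction}
Lay a transparent sheet with some dots on it over a star chart. Can you slide the sheet so that every dot covers a star? The one-dimensional integer version of this puzzle is the \emph{Constellation} problem: given $P, Q \subseteq [N]$ of size at most $n$, find the shifts $s$ with $P + s \subseteq Q$. Many matching problems on point sets and on sparse strings reduce to it~\cite{CS98,CH02,Fis24}.

With randomness, there is an easy solution: hash both sets into a table of size about $n$ in a way that respects addition, and solve the resulting dense instance by the Fast Fourier Transform (FFT). In this way Cardoze and Schulman~\cite{CS98} obtained a Monte Carlo algorithm in time $O(n \log n)$. Las Vegas algorithms were later given by Cole and Hariharan~\cite{CH02} in time $O(n \log^2 N)$ and by Jin and Xu~\cite{JX24} in time $O(n \log n)$.

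Without randomness, the difficulty is to find good hash functions. Amir, Kapah and Porat~\cite{AKP07} needed roughly quadratic time for this, and Chan and Lewenstein~\cite{CL15} brought the time down to $n \cdot 2^{O(\sqrt{\log n \log\log N})}$. Fischer~\cite{Fis24} then reached time $O(n \polylog(N))$ by replacing hashing with algebra. His proof uses the Baur-Strassen theorem, arithmetic circuits for transposed Vandermonde systems, explicit elements of large order in extension fields, Chinese remaindering, and the deterministic sparse convolution algorithm of Bringmann, Fischer and Nakos~\cite{BFN22}.

We know of no other proof of this bound. The later algorithm for real inputs~\cite{Fis25} is randomized, and the work of Fischer, Jin and Xu on mismatches~\cite{FJX25} builds on the technique of~\cite{Fis24}. This leads us to ask:
\begin{center}
\emph{Does plain hashing already solve the Constellation problem\\ in deterministic near-linear time?}
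\end{center}

\subsection{Our Core Results}
It does. Using only sorting and the FFT, we prove the main theorem of~\cite{Fis24} in the following form.

\begin{theorem}[Deterministic Constellation] \label{thm:main}
There is a deterministic algorithm that, on input $P, Q \subseteq [N]$ with $|P|, |Q| \leq n$, outputs every shift $s$ with $P + s \subseteq Q$ in time $O(n \log^3 n \log^2 N) \leq O(n \log^5 N)$.
\end{theorem}

Our aim is simplicity, but no speed is lost. The algorithm in~\cite{Fis24} takes time $O(n \log^6 N \polyloglog N)$, and it is remarked there that one logarithm can be saved.

\paragraph{With \boldmath$k$ Mismatches}
The strongest form of Fischer's theorem tolerates unmatched points of total weight $k$. The same hash functions prove this form as well. Unit weights give the condition $|(P + s) \setminus Q| \leq k$.

\begin{theorem}[Deterministic Constellation with Weighted Mismatches] \label{thm:mismatches}
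Fix $\epsilon > 0$. There is a deterministic algorithm that, on input $P, Q \subseteq [N]$ with $|P|, |Q| \leq n$, weights $w : P \to \Z_{>0}$ with sum $W$, and $0 \leq k \leq (1 - \epsilon) W$, outputs every shift $s$ with $\sum_{p \in P :\, p + s \notin Q} w(p) \leq k$ in time $O(n (k+1) \log^5 N)$.
\end{theorem}

The corollaries in~\cite{Fis24} for Point Pattern Matching and Sparse Wildcard Matching use these theorems as black boxes, so they no longer depend on the algebraic machinery either.

\subsection{Technical Highlights}
The proof has two steps, linked by the notion of an \emph{isolating family} for a set $U$. This is a small collection of almost additive hash functions such that each element of $U$ is free of collisions under at least one of them. The notion is a variant of the pseudo-additive pseudo-perfect families of Chan and Lewenstein~\cite{CL15}; see also~\cite{AKP07}.

\paragraph{Step 1: From Pattern Matching to Isolation}
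To reject a shift $s$, we need a hash function that separates some point $p + s \notin Q$ from all of $Q$. There can be quadratically many such points. However, for each of them there is a first modulus $2^i$ at which it differs from every element of $Q$, and at that modulus it lies in one of at most $2n$ residue classes that we can read off from $Q$. So one isolating family per modulus suffices. Passing through the powers of two is the scaling trick used in~\cite{BFN22,Fis24}. Here it requires no recursion, and the hash functions depend on $Q$ alone.

For mismatches we stay closer to~\cite{Fis24}. We use its recursion and its counting argument, and follow its suggestion to carry a sumset through the recursion. Computing a sumset inside a known superset from an isolating family is an idea from~\cite{CL15}.

\paragraph{Step 2: Isolation via Multiply-Shift Hashing}
The multiply-shift function of Dietzfelbinger, Hagerup, Katajainen and Penttonen~\cite{DHKP97} maps $x$ to the leading bits of $ax \bmod M$, where $M$ is a power of two and $a$ is a random odd number. Functions of this kind are well known to be almost additive~\cite{BDP08}. Raman~\cite{Ram96} found a good multiplier by fixing its bits with the method of conditional expectations, in time quadratic in the number of keys.

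Our key observation is that this method can be run in near-linear time. Fix some low bits of $a$, and group the pairs $(x, y)$ by the largest power of two dividing $x - y$. Within a group, the conditional collision probability is either the same for all pairs, or it is a fixed multiple of the indicator of an interval condition. A whole group can therefore be handled by sorting and binary search. Counting collisions in bulk by sorting also underlies Ru\v{z}i\'c's deterministic signatures~\cite{Ruz09}, which use a different hash family.

\subsection{Open Questions}
\begin{enumerate}
\item \emph{Is Constellation in deterministic time $O(n \log n)$?} Our running time is dominated by the search for multipliers.
\item \emph{Can the dependence on $N$ be removed?} We pay one factor $\log N$ for the moduli and another for the bits of each multiplier.
\end{enumerate}

\subsection{Outline}
Section~\ref{sec:prelim} fixes notation. Section~\ref{sec:reduction} derives both theorems from a lemma on isolating families, and Section~\ref{sec:hashing} proves that lemma.

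\section{Preliminaries} \label{sec:prelim}
Let $[N] = \{0, \dots, N-1\}$ and $\Z_m = \Z / m\Z$. Logarithms are to base two. Operations on sets are elementwise; for instance, $A + B = \{a + b : a \in A,\, b \in B\}$ and $A \bmod M = \{a \bmod M : a \in A\} \subseteq [M]$. We assume that $P$ and $Q$ are nonempty and that $2 \leq n \leq N$. Throughout,
\[
\ell = \lceil \log (2N) \rceil \qquad\text{and}\qquad Q_i = Q \bmod 2^i \quad (0 \leq i \leq \ell).
\]

\paragraph{Almost Additive Hashing}
For a function $h : \Z \to \Z_m$, we call $\bar h(x) = \{h(x) - 1,\, h(x)\}$ the \emph{slot} of $x$, and we write $\bar h(X) = \bigcup_{x \in X} \bar h(x)$. The function $h$ is \emph{almost additive} if
\begin{equation} \label{eq:additive}
h(x) + h(y) \in \bar h(x + y) \qquad \text{for all } x, y \in \Z.
\end{equation}

\begin{definition}[Isolating Family]
Let $U \subseteq [M]$. A function $h$ \emph{isolates} $u \in U$ if $\bar h(u)$ is disjoint from $\bar h(U \setminus \{u\})$. An \emph{isolating family for $U$ modulo $M$} is a set of almost additive, $M$-periodic functions $h : \Z \to \Z_m$ such that every $u \in U$ is isolated by at least one of them.
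\end{definition}

\paragraph{Machine Model}
As in~\cite{Fis24}, we use a word RAM with $\Theta(\log N)$-bit words, and input numbers (including weights) are bounded by $\poly(N)$. Every number in our algorithms fits in $O(1)$ words.

\paragraph{Convolutions}
In this model the FFT computes the cyclic convolution of two length-$m$ integer vectors in deterministic time $O(m \log m)$, if $m$ and the entries are bounded by $\poly(N)$.\footnote{Time $O(m \log^2 m \log N)$ would already suffice for all our bounds.} In particular, it computes sumsets in $\Z_m$ in this time. Moreover, given $Z \subseteq \Z_m$ and the values $h(p)$ and $w(p)$ for $p \in P$, we can compute
\begin{equation} \label{eq:fft}
\sum_{p \in P :\; h(p) + c \,\in\, Z} w(p) \qquad \text{for all } c \in \Z_m
\end{equation}
in time $O(n + m \log m)$. Indeed, this is the convolution of the indicator vector of $Z$ with the vector whose $j$-th entry is the total weight of the points $p$ with $h(p) = -j$.

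\section{From Constellation to Isolating Families} \label{sec:reduction}
Both algorithms rest on the following lemma, which we prove in Section~\ref{sec:hashing}.

\begin{lemma}[Isolating Families] \label{lem:isolate}
Let $M$ be a power of two and let $U \subseteq [M]$ have size $t \geq 2$. In deterministic time $O(t \log^3 t \log M)$ we can compute an isolating family for $U$ modulo $M$, and for each $u \in U$ a member that isolates it. The family consists of $O(\log t)$ functions into $\Z_m$ with $m = O(t)$, and each can be evaluated in constant time.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For $i = 1, \dots, \ell$, compute an isolating family $\HH_i$ modulo $2^i$ for the set
\[
U_i = Q_{i-1} + \{0, 2^{i-1}\}.
\]
Note that $Q_i \subseteq U_i$ and $2 \leq |U_i| \leq 2n$. Say that a shift $s$ \emph{passes} a function $h$ if
\[
h(p) + h(s) \in \bar h(Q) \qquad \text{for all } p \in P.
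\]
Fix any $p_0 \in P$. We output the shifts $s \in Q - p_0$ that pass every function in $\HH_1 \cup \dots \cup \HH_\ell$.

\begin{claim}[Correctness]
The algorithm outputs $s$ if and only if $P + s \subseteq Q$.
\end{claim}
\begin{proof}
If $P + s \subseteq Q$, then $s \in Q - p_0$, and $s$ passes every function by~\eqref{eq:additive}.

Now let $s \in Q - p_0$ and suppose that $x = p + s \notin Q$ for some $p \in P$. Then $0 < |x - q| < 2N \leq 2^\ell$ for all $q \in Q$, so $x \bmod 2^\ell \notin Q_\ell$. Take the smallest $i$ for which $u = x \bmod 2^i$ is not in $Q_i$. We have $i \geq 1$ because $Q_0 = \{0\}$, and by minimality $u \in U_i$. Hence some $h \in \HH_i$ isolates $u$. As $h$ has period $2^i$, we get $h(p) + h(s) \in \bar h(x) = \bar h(u)$. Since $Q_i \subseteq U_i \setminus \{u\}$, this slot is disjoint from $\bar h(Q_i) = \bar h(Q)$. So $s$ does not pass $h$.
\end{proof}

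\begin{claim}[Running Time]
The total time is $O(n \log^3 n \log^2 N)$.
\end{claim}
\begin{proof}
Each of the $\ell$ calls to Lemma~\ref{lem:isolate} takes time $O(n \log^3 n \log N)$. For each of the $O(\ell \log n)$ functions $h$, we compute~\eqref{eq:fft} with $Z = \bar h(Q)$ and unit weights in time $O(n \log n)$. A shift $s$ passes $h$ exactly if the entry at $c = h(s)$ equals $|P|$.
\end{proof}

\noindent The two claims prove the theorem.
\end{proof}

\subsection{Constellation with Mismatches}
We now have to count mismatches, and not just detect one. To this end we isolate every position on which a pattern point can land under a candidate shift.

\begin{proof}[Proof of Theorem~\ref{thm:mismatches}]
For $s \in [2^i]$, let $f_i(s)$ be the total weight of the points $p \in P$ with $(p + s) \bmod 2^i \in Q_i$. For $i = 0, \dots, \ell$ we compute
\[
S_i = \{s \in [2^i] : f_i(s) \geq W - k\} \qquad\text{and}\qquad T_i = (P + S_i) \bmod 2^i.
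\]
We start from $S_0 = T_0 = \{0\}$. Level $i \geq 1$ consists of three steps (if $S_{i-1}$ is empty, we simply set $S_i = T_i = \emptyset$).
\begin{enumerate}
\item Let $C = S_{i-1} + \{0, 2^{i-1}\}$ and $U = T_{i-1} + \{0, 2^{i-1}\}$. By Lemma~\ref{lem:isolate}, compute an isolating family $\HH$ for $U$ modulo $2^i$, and a partition of $U$ into sets $V_h$ (for $h \in \HH$) such that $h$ isolates every element of $V_h$.
\item For each $h \in \HH$, compute the vector $F_h$ given by~\eqref{eq:fft} with $Z = \bar h(V_h \cap Q_i)$. Put $s \in C$ into $S_i$ if $\sum_{h \in \HH} F_h[h(s)] \geq W - k$.
\item For each $h \in \HH$, compute the sumset $h(P) + h(S_i) \subseteq \Z_m$. Put $u \in V_h$ into $T_i$ if $\bar h(u)$ meets this sumset.
\end{enumerate}
Finally, we output the integers $s$ with $|s| < N$ and $s \bmod 2^\ell \in S_\ell$.

\begin{claim}[Correctness]
Each level computes $S_i$ and $T_i$ as defined, and the output is correct.
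\end{claim}
\begin{proof}
A match modulo $2^i$ is also a match modulo $2^{i-1}$, so $S_i \subseteq C$. By the definition of $T_{i-1}$ we have $(P + C) \bmod 2^i \subseteq U$, and thus $T_i \subseteq U$. Next, for all $p \in P$, $s \in C$, $h \in \HH$ and $B \subseteq V_h$,
\begin{equation} \label{eq:exact}
(p + s) \bmod 2^i \in B \quad\Longleftrightarrow\quad h(p) + h(s) \in \bar h(B).
\end{equation}
To see this, let $v = (p + s) \bmod 2^i \in U$, so that $h(p) + h(s) \in \bar h(v)$. If $v \in B$, this slot is contained in $\bar h(B)$. Otherwise it is disjoint from $\bar h(B)$, because $h$ isolates every element of $B$.

Applying~\eqref{eq:exact} with $B = V_h \cap Q_i$ and summing over $h$ gives $\sum_h F_h[h(s)] = f_i(s)$, which justifies step~2. Applying it with $B = \{u\}$ justifies step~3.

As $k < W$, every shift $s$ to be reported matches at least one point, and so $|s| < N$. For $|s| < N$ we have $|p + s - q| < 2^\ell$ for all $p \in P$ and $q \in Q$, so the matches modulo $2^\ell$ are exactly the matches over the integers.
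\end{proof}

\begin{claim}[Running Time]
The total time is $O(n (k+1) \log^5 N)$.
\end{claim}
\begin{proof}
Each $p \in P$ is matched under exactly $|Q_i|$ shifts in $[2^i]$, so $\sum_s f_i(s) \leq Wn$. Each $s \in S_i$ contributes at least $\epsilon W$ to this sum, hence $|S_i| \leq n / \epsilon$. Since weights are at least $1$, each $s \in S_i$ moves at most $k$ points outside $Q_i$. Therefore
\[
|T_i| \leq |Q_i| + k |S_i| = O(n(k+1)).
\]
On every level we thus have $|C| = O(n)$ and $t = |U| = O(n(k+1))$, and also $t \leq 2^\ell < 4N$. Step~1 takes time $O(t \log^4 N)$. Steps~2 and~3 perform $O(\log N)$ convolutions of length $O(t)$ and take time $O((n + t) \log^2 N)$. There are $O(\log N)$ levels.
\end{proof}

\noindent The two claims prove the theorem.
\end{proof}

\section{Isolating Families and Multiply-Shift Hashing} \label{sec:hashing}
It remains to prove Lemma~\ref{lem:isolate}. Fix $M$ and $U \subseteq [M]$ with $|U| = t$ as in its statement.

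\subsection{Multiply-Shift Hashing}
Let $m$ be the smallest power of two with $m \geq 8t$. For $a \in [M]$, define
\[
h_a(x) = \lfloor a x m / M \rfloor \bmod m.
\]
This function has period $M$. It is almost additive because $\lfloor \alpha + \beta \rfloor - \lfloor \alpha \rfloor - \lfloor \beta \rfloor \in \{0, 1\}$ for all reals $\alpha, \beta$.

Let $L = 4M/m \leq M$, a power of two whose exponent may be negative, and let $I$ be the real interval $[-L/2, L/2)$. We call a pair $(x, y)$ with $x \neq y$ \emph{close} under $a$ if
\[
a (x - y) \in I + M\Z.
\]
If the slots of two distinct elements $x, y$ meet, then $(x, y)$ is close. Indeed, in that case $h_a(x) - h_a(y) \in \{-1, 0, 1\}$ in $\Z_m$, and therefore $a(x - y) m / M \in (-2, 2) + m\Z$.

\subsection{Finding a Good Multiplier}

\begin{lemma}[Few Close Pairs] \label{lem:multiplier}
Given $X \subseteq U$, in deterministic time $O(t \log^2 t \log M)$ we can find $a \in [M]$ under which at most $|X|/2$ pairs in $X \times U$ are close.
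\end{lemma}
\begin{proof}
For $1 \leq i \leq \log M$ and odd $r \in [2^i]$, let $E_i(r)$ be the expected number of close pairs in $X \times U$ when $a \in [M]$ is uniformly random subject to $a \equiv r \pmod{2^i}$.

We first compute the contribution of one pair $x \neq y$. Let $d = x - y$, let $g \leq M/2$ be the largest power of two dividing $d$, and let $G = \gcd(2^i d, M) = \min\{2^i g, M\}$. Write $a = r + 2^i j$ with $j$ uniform in $\Z_{M/2^i}$. The map $j \mapsto 2^i d j$ is a homomorphism onto the multiples of $G$ in $\Z_M$. So $ad \bmod M$ is uniform over the $M/G$ residues congruent to $rd$ modulo $G$, and the pair is close with probability $\frac{G}{M} \cdot |I \cap (rd + G\Z)|$. If $G \leq L$, then $G$ divides $L$ and the intersection has exactly $L/G$ elements. Otherwise it has at most one. Hence
\begin{equation} \label{eq:prob}
\Pr[(x, y) \text{ is close}] =
\begin{cases}
L/M & \text{if } G \leq L, \\
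G/M & \text{if } G > L \text{ and } rd \in I + G\Z, \\
0 & \text{otherwise.}
\end{cases}
\end{equation}

\begin{claim}[The First Bit] \label{clm:first}
$E_1(1) \leq |X|/2$.
\end{claim}
\begin{proof}
For $i = r = 1$ we have $G = 2g$, and $d + G\Z$ consists of the odd multiples of $g$. If $G > L$, then $g > L/2$ and none of them lies in $I$. So the middle case of~\eqref{eq:prob} does not occur, and $E_1(1) \leq |X| \cdot t \cdot L/M = |X| \cdot 4t/m \leq |X|/2$.
\end{proof}

\begin{claim}[The Next Bit] \label{clm:next}
Given $2 \leq i \leq \log M$ and an odd $r_0 \in [2^{i-1}]$, in time $O(t \log^2 t)$ we can find a candidate $r \in \{r_0, r_0 + 2^{i-1}\}$ that minimizes $E_i(r)$.
\end{claim}
\begin{proof}
We group the pairs by $g$ and use~\eqref{eq:prob}. If $2^i g \leq L$, a pair contributes $L/M$ for both candidates. If $2^i g > M$, then $M$ divides $2^{i-1} d$, so $rd \bmod M$ is the same for both candidates, and so is the contribution. We can ignore all these pairs.

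At most $\log(M/L) = O(\log t)$ values of $g$ remain, namely those with $L < 2^i g \leq M$. For such a value we have $G = 2^i g$, and its group contributes $G/M$ times the number of pairs $(x, y) \in X \times U$ with
\[
y \equiv x + g \pmod{2g} \qquad\text{and}\qquad ry \in rx - I + G\Z.
\]
To count these pairs, sort the elements $y \in U$ lexicographically by the key $(y \bmod 2g,\; ry \bmod G)$. For a given $x$, the two conditions fix the first coordinate of the key and confine the second to a cyclic interval. The valid elements $y$ therefore form at most two contiguous blocks, whose ends we find by binary search. This takes time $O(t \log t)$ for each value of $g$ and each candidate.
\end{proof}

We start from $r = 1$ and apply Claim~\ref{clm:next} for $i = 2, \dots, \log M$. Since $E_{i-1}(r_0)$ is the average of $E_i(r_0)$ and $E_i(r_0 + 2^{i-1})$, the expectation never increases, so by Claim~\ref{clm:first} it stays at most $|X|/2$. At the end $a = r$ is fully determined, and the expectation is the actual number of close pairs.
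\end{proof}

\subsection{Isolating All Elements}
\begin{proof}[Proof of Lemma~\ref{lem:isolate}]
Start with $X = U$. While $X$ is nonempty, compute $a$ by Lemma~\ref{lem:multiplier} and add $h_a$ to the family. Assign to $h_a$ the elements of $X$ that it isolates in $U$, and remove them from $X$. We find these elements in time $O(t)$ by counting, for each cell of $\Z_m$, how many slots of elements of $U$ contain it.

Every $x \in X$ that is not isolated is the first component of a close pair in $X \times U$. So each round removes at least half of $X$. There are at most $\log t + 1$ rounds, and each takes time $O(t \log^2 t \log M)$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AKP07}
Amihood Amir, Oren Kapah, and Ely Porat.
\newblock Deterministic length reduction: Fast convolution in sparse data and applications.
\newblock In \emph{CPM 2007}, pages 183--194.

\bibitem{BDP08}
Ilya Baran, Erik D. Demaine, and Mihai P\u{a}tra\c{s}cu.
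\newblock Subquadratic algorithms for 3SUM.
\newblock \emph{Algorithmica}, 50(4):584--596, 2008.

\bibitem{BFN22}
Karl Bringmann, Nick Fischer, and Vasileios Nakos.
\newblock Deterministic and Las Vegas algorithms for sparse nonnegative convolution.
\newblock In \emph{SODA 2022}, pages 3069--3090.

\bibitem{CS98}
David E. Cardoze and Leonard J. Schulman.
\newblock Pattern matching for spatial point sets.
\newblock In \emph{FOCS 1998}, pages 156--165.

\bibitem{CL15}
Timothy M. Chan and Moshe Lewenstein.
\newblock Clustered integer 3SUM via additive combinatorics.
\newblock In \emph{STOC 2015}, pages 31--40. arXiv:1502.05204.

\bibitem{CH02}
Richard Cole and Ramesh Hariharan.
\newblock Verifying candidate matches in sparse and wildcard matching.
\newblock In \emph{STOC 2002}, pages 592--601.

\bibitem{DHKP97}
Martin Dietzfelbinger, Torben Hagerup, Jyrki Katajainen, and Martti Penttonen.
\newblock A reliable randomized algorithm for the closest-pair problem.
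\newblock \emph{J. Algorithms}, 25(1):19--51, 1997.

\bibitem{Fis24}
Nick Fischer.
\newblock Deterministic sparse pattern matching via the Baur-Strassen theorem.
\newblock In \emph{SODA 2024}, pages 3333--3353. arXiv:2310.11913.

\bibitem{Fis25}
Nick Fischer.
\newblock Sumsets, 3SUM, Subset Sum: Now for real!
\newblock In \emph{SODA 2025}. arXiv:2410.21953.

\bibitem{FJX25}
Nick Fischer, Ce Jin, and Yinzhan Xu.
\newblock New applications of 3SUM-counting in fine-grained complexity and pattern matching.
\newblock In \emph{SODA 2025}, pages 4547--4595. arXiv:2410.20764.

\bibitem{JX24}
Ce Jin and Yinzhan Xu.
\newblock Shaving logs via large sieve inequality: Faster algorithms for sparse convolution and more.
\newblock In \emph{STOC 2024}. arXiv:2403.20326.

\bibitem{Ram96}
Rajeev Raman.
\newblock Priority queues: Small, monotone and trans-dichotomous.
\newblock In \emph{ESA 1996}, pages 121--137.

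\bibitem{Ruz09}
Milan Ru\v{z}i\'c.
\newblock Making deterministic signatures quickly.
\newblock \emph{ACM Trans. Algorithms}, 5(3), 2009.

\end{thebibliography}

\end{document}
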